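\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{Matrix properties of a category and of its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fan}{\mathrm{Fan}}
\newcommand{\NU}{\mathrm{NU}}
\newcommand{\Cube}{\mathrm{Cube}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Hoefnagel proved that Barr-exact Mal'tsev majority categories are arithmetical, and that a majority category with finite limits and binary coproducts is a preorder if its dual is also a majority category. We extend both theorems to arbitrary matrices of variables. In the first, the majority matrix can be replaced by $M$ precisely when the equations of $M$ have no linear solution over any field. For the second, we show that a finitely complete majority category is a preorder as soon as its dual has \emph{any} non-vacuous matrix property. Among regular categories with binary coproducts we obtain a complete classification: non-vacuous properties $M$ of a category and $N$ of its dual force a preorder if and only if there is no field over which both have linear solutions. In the same context we answer a question of Z.~Janelidze for these matrices. The property $M$ for a category and its dual need not give an enrichment in commutative $M$-algebras, and we determine the matrices for which it does.
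\end{abstract}

\section{Introduction}

Many Mal'tsev conditions ask for a single term $p$ satisfying equations
\[
p(M_{i1},\dots,M_{im})=M_{i0}\qquad(1\leqslant i\leqslant l), \tag{$*$}
\]
where every $M_{ij}$ is a variable. Mal'tsev, majority, near unanimity and cube terms are all of this kind. Some of these systems can be solved in vector spaces: $x-y+z$ is a Mal'tsev term. Others, such as the majority equations, cannot. We call the matrix $M=(M_{ij})$ \emph{linear} over a field if $(*)$ has a solution $\alpha_1x_1+\dots+\alpha_mx_m$ over that field, and \emph{proper} if no projection solves $(*)$. The matrix method of Z.~Janelidze \cite{closed1} turns $M$ into a property of categories, and we speak of \emph{$M$-categories}. If $M$ is not proper, then every category has this property.

Majority categories were introduced by M.~Hoefnagel \cite{majority}, who proved two main results about them. The first is a categorical Pixley theorem: a Barr-exact category is arithmetical exactly when it is a Mal'tsev majority category. It has since been extended to regular categories \cite{characterizations}, and M.~Gran \cite{gran} has recently given a diagrammatic characterization of arithmetical categories. The second says that if $\C$ has finite limits and binary coproducts, and both $\C$ and $\C^{\op}$ are majority categories, then $\C$ is a preorder. Later work on matrix properties \cite{taxonomy,implies,partial} has concerned implications between properties of one and the same category, and we know of no earlier extension of the second result.

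In this paper we determine which matrices can take the place of the majority matrix. For the Pixley theorem, they are the matrices which are linear over no field (Theorem~\ref{thm-pixley}). For varieties, that statement follows from known results \cite{KS}. Our main concern is the second result. We first remove the coproducts from it, and allow any proper matrix for the dual (Theorem~\ref{thm-majority}). We then consider arbitrary proper matrices $M$ and $N$, and regular $M$-categories with binary coproducts whose duals are $N$-categories. These turn out to be Mal'tsev categories which are nilpotent in a suitable sense (Theorem~\ref{thm-maltsev}). Our main result, Theorem~\ref{thm-main}, says exactly how large their nilpotency class can be. In particular, they are all preorders if and only if $M$ and $N$ are not linear over a common field (Corollary~\ref{cor-preorder}). For near unanimity, Mal'tsev and edge matrices $M$, the classification needs only image factorizations in place of regularity.

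The paper \cite{majority} ends with a question from \cite{closed2}: how is the property $M$ for both $\C$ and $\C^{\op}$ related to an enrichment of $\C$ in commutative $M$-algebras? The two agree in the cases recorded there. We show that they differ for the $3$-cube matrix, and we find all matrices of variables for which they agree on regular categories with binary coproducts (Theorem~\ref{thm-enrichment}). What remains open is stated in Remark~\ref{rem-open}.

\section{Definitions and examples}

A \emph{matrix} $M$ has $l\geqslant1$ rows and has variables $M_{ij}$ as entries. Its columns are indexed by $J=\{0,1,\dots,m\}$, with $m\geqslant 1$. Column $0$ is the \emph{right} column and the others are the \emph{left} columns. Thus $M$ is proper when no left column equals the right one. The letters $l,m,J$ always refer to the matrix under discussion. Let $V_i$ be the set of variables in row $i$. An \emph{instance} of row $i$ in a set $H$ is a tuple $(a(M_{ij}))_{j\in J}$, where $a:V_i\to H$ is any function.

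We call a morphism $u:S\to X$ an \emph{element} of $X$ at stage $S$, and write $u\in R$ if it factors through a subobject $R$ of $X$.

\begin{definition}[\cite{closed1}]
A category $\C$ is an $M$-category if the following holds for every jointly monomorphic family $(R\to X_i)_{1\leqslant i\leqslant l}$ and every object $S$. Given, for each $i$, an instance $(u_{ij})_{j\in J}$ of row $i$ in $\hom(S,X_i)$, if every left column $(u_{ij})_i$ factors through $R$, then so does the right column. We call $\C$ a co-$M$-category if $\C^{\op}$ is an $M$-category.
\end{definition}

Grouping coordinates according to rows, we see that a finitely complete $M$-category has the following property.
\begin{itemize}
\item[(\textbf{C})] Let $R$ be a subobject of a finite product, and let $(u_j)_{j\in J}$ be elements of the product which form an instance of some row in each coordinate. If $u_1,\dots,u_m\in R$, then $u_0\in R$.
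\end{itemize}

\begin{definition}
Let $c\geqslant1$. A monomial of degree $c$ for $M$ is a function $J\to\{0,1\}$ which is a product of $c$ indicator functions of sets $\{j\mid M_{ij}=v\}$, where $i$ is a row and $v$ a variable. The matrix $M$ is $c$-linear over a field $F$ if there are $\alpha_1,\dots,\alpha_m\in F$ such that
\[
\varphi(0)=\alpha_1\varphi(1)+\dots+\alpha_m\varphi(m)
\]
for every monomial $\varphi$ of degree $c$.
\end{definition}

So $1$-linear means linear. Since factors may be repeated, a $c$-linear matrix is $c'$-linear for all $1\leqslant c'\leqslant c$. An integer combination of monomials of degree $1$ has the form $\varphi(j)=\sum_i\varphi_i(M_{ij})$, for functions $\varphi_i:V_i\to\mathbb Z$.

\begin{lemma}\label{lem-linear}
For every nontrivial group $\Gamma$ there are $\gamma\in\Gamma$ and a field $F$ with the following property. If a matrix is not $c$-linear over $F$, then some integer combination $\varphi$ of its monomials of degree $c$ satisfies $\gamma^{\varphi(j)}=1$ for all $j\geqslant1$, and $\gamma^{\varphi(0)}\neq1$.
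\end{lemma}
\begin{proof}
Choose $\gamma$ of prime order $p$ or of infinite order, and let $F$ be $\mathbb F_p$ or $\mathbb Q$ accordingly. If the linear system for the $\alpha_j$ is inconsistent, then an $F$-linear combination of the monomials vanishes at $1,\dots,m$ but not at $0$. Lift its coefficients to integers, or clear denominators.
\end{proof}

\subsection{Examples of matrices}

In the first three examples the entries are $x$ and $y$, and the right column consists of $x$'s. A left column is specified by the set of rows in which it has the entry $y$.

\begin{example}
For $n\geqslant3$, the near unanimity matrix $\NU_n$ has $n$ rows, and the singletons as left columns. The majority matrix is $\NU_3$. The equations force $\alpha_j=0$ for all $j$ and $\sum\alpha_j=1$, so $\NU_n$ is linear over no field.
\end{example}

\begin{example}\label{ex-cube}
The matrix $\Cube_n$ has $n$ rows, and all nonempty sets $K$ as left columns. The coefficients $\alpha_K=(-1)^{|K|+1}$ show that it is $c$-linear over every field for $c<n$.
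\end{example}

\begin{example}
For $r\geqslant1$, the matrix $\Fan_r$ has rows $0,1,\dots,r$, and the $2r+1$ left columns
\[
\{0\},\qquad \{0,1\},\dots,\{0,r\},\qquad \{1\},\dots,\{r\}.
\]
A \emph{fan category} is a finitely complete $\Fan_r$-category for some $r$. The matrix $\Fan_1$ is the Mal'tsev matrix. Finitely complete near unanimity categories are fan categories, since the left columns of $\NU_{r+1}$ occur among those of $\Fan_r$. The same applies to the edge matrices of \cite{few,implies}.
\end{example}

\begin{example}\label{ex-parity}
For $k\geqslant2$, let $P_k$ be the matrix of the equations $p(x,\dots,y,\dots,x)=y$, where $p$ has $k+1$ arguments and the single $y$ occupies any position. It is linear precisely over the fields whose characteristic divides $k$.
\end{example}

\subsection{Operations on hom-sets}

A category has \emph{image factorizations} if every morphism is a strong epimorphism followed by a monomorphism. The next lemma adapts the partial operations of \cite{jacqmin,partial} and the approximate operations of \cite{closed6}.

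\begin{lemma}\label{lem-operations}
Let $\C$ be a finitely complete $M$-category with binary coproducts and image factorizations, and let $S$ be an object. There are partial $m$-ary operations $p$ on the sets $\hom(S,X)$ such that:
\begin{itemize}
\item[(1)] $p(u_1,\dots,u_m)=u_0$ for every instance $(u_j)_{j\in J}$ of a row;
\item[(2)] if $p(u)$ is defined and $f:X\to Y$, then $p(fu)$ is defined and equals $fp(u)$;
\item[(3)] if $(f_k:X\to X_k)$ is a finite jointly monomorphic family and every $p(f_ku)$ is defined, then $p(u)$ is defined.
\end{itemize}
If $\C$ is regular, then there are also a regular epimorphism $\varepsilon:S'\to S$ and total operations $p':\hom(S,X)^m\to\hom(S',X)$, natural in $X$, such that $p'(u)=p(u)\varepsilon$ whenever $p(u)$ is defined.
\end{lemma}
\begin{proof}
Let $P=\prod_i(V_i\cdot S)$, where $V_i\cdot S$ is a copower of $S$. Column $j$ gives an element $\kappa_j:S\to P$, whose $i$-th component is the inclusion indexed by $M_{ij}$. Factor $[\kappa_1,\dots,\kappa_m]:mS\to P$ as a strong epimorphism $\sigma:mS\to D$ followed by a monomorphism. Then $\kappa_0$ factors through some $\tau:S\to D$. Declare $p(u)$ to be defined when $[u_1,\dots,u_m]=\psi\sigma$ for some, necessarily unique, $\psi:D\to X$, and put $p(u)=\psi\tau$.

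For an instance of row $i$, take $\psi$ to be the composite $D\to P\to V_i\cdot S\to X$. This gives (1). Property (2) is clear, and (3) is the diagonal property of $\sigma$ against $X\to\prod X_k$. In the regular case, pull $\sigma$ back along $\tau$ to obtain $\varepsilon:S'\to S$ and $t:S'\to mS$ with $\sigma t=\tau\varepsilon$. Put $p'(u)=[u_1,\dots,u_m]t$.
\end{proof}

By (2) and (3), a subobject of a finite product is closed under $p$ whenever $p$ is defined in every coordinate.

\section{Relation to arithmetical and protoarithmetical categories}

An \emph{arithmetical} category is a Barr-exact, congruence distributive Mal'tsev category. A \emph{protoarithmetical} category is a finitely complete Mal'tsev category whose internal groupoids are all equivalence relations. For a Barr-exact Mal'tsev category, being arithmetical is equivalent both to being protoarithmetical \cite{bourn} and to being a majority category \cite{majority}. For the majority matrix, statement (2) below is also proved in \cite{majority}.

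\begin{theorem}\label{thm-pixley}
For a matrix $M$ the following are equivalent:
\begin{itemize}
\item[(1)] $M$ is linear over no field;
\item[(2)] in every finitely complete $M$-category, all internal groupoids are equivalence relations;
\item[(3)] every regular Mal'tsev $M$-category is a majority category;
\item[(4)] every Barr-exact Mal'tsev $M$-category is arithmetical.
\end{itemize}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Suppose that an internal groupoid, with object of arrows $G_1$, is not an equivalence relation. Then at some stage it has two distinct parallel arrows, and hence a nontrivial vertex group. Lemma~\ref{lem-linear} gives $\gamma$ in this group and $\varphi(j)=\sum_i\varphi_i(M_{ij})$. Let $R\rightarrowtail G_1^l$ consist of the composable tuples whose composite is an identity. The tuple $(\gamma^{\varphi_i(M_{ij})})_i$ belongs to $R$ for $j\geqslant1$ but not for $j=0$, a contradiction.

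(2)$\Rightarrow$(3). A regular category $\C$ is a full subcategory of its exact completion $\mathbb E=\C_{\mathrm{ex/reg}}$. It is closed there under finite limits and subobjects, and every object of $\mathbb E$ is a regular quotient of an object of $\C$ (see \cite{lack}).

Every matrix property passes from $\C$ to $\mathbb E$. Indeed, consider $R\rightarrowtail\prod X_i$ in $\mathbb E$ and instances of the rows at stage $S$. Cover each $X_i$ by an object $X_i'$ of $\C$, and cover $S$ by an object of $\C$ at which the instances lift to the $X_i'$. The inverse image of $R$ in $\prod X_i'$ lies in $\C$. Apply the matrix property to it, and descend along the cover of $S$.

So if $\C$ is a Mal'tsev $M$-category, then $\mathbb E$ is protoarithmetical by (2). Being exact, $\mathbb E$ is then a majority category, and therefore so is $\C$.

(3)$\Rightarrow$(4) follows from the result of \cite{majority} quoted above.

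(4)$\Rightarrow$(1). If $M$ is linear over $F$, then the $F$-vector spaces form an exact Mal'tsev $M$-category which is not congruence distributive.
\end{proof}

\subsection{Relations in regular categories}

A variety with a cube term has an edge term \cite{few}, but the corresponding implication fails for finitely complete categories \cite{implies}. We need the following substitute for regular categories. Its proof uses the idea of absorption, as in \cite{absorption}.

\begin{proposition}\label{prop-fan}
If $M$ is proper, then every regular $M$-category with binary coproducts is a fan category.
\end{proposition}
\begin{proof}
Choose $h$ with $2^h\geqslant l$, and put $r=m^h$. Let $R\rightarrowtail X_0\times X$, where $X=X_1\times\dots\times X_r$, and let $x_k,y_k:S\to X_k$. Write $\bar x=(x_1,\dots,x_r)$, and let $\bar x[k]$ be $\bar x$ with $x_k$ replaced by $y_k$. Assume that $R$ contains $(y_0,\bar x)$, and also $(y_0,\bar x[k])$ and $(x_0,\bar x[k])$ for $1\leqslant k\leqslant r$. We must show that $(x_0,\bar x)\in R$.

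Apply the last part of Lemma~\ref{lem-operations} successively $h$ times, obtaining regular epimorphisms $S_h\to\dots\to S_0=S$. We omit restriction along these from the notation. Composing the operations $p'$ along the full $m$-ary tree of height $h$ gives an idempotent operation
\[
p^h:\hom(S,-)^r\to\hom(S_h,-).
\]
At each of these stages, let $W$ be the set of elements $v$ of $X$ with $(y_0,v)\in R$. Let $B$ be the set of $v\in W$ with $(x_0,v)\in R$. By idempotence, $p'$ sends $W^m$ into $W$.

Suppose that $v_1,\dots,v_m\in W$, and that all except possibly $v_k$ lie in $B$. Choose a row $i$ with $M_{ik}\neq M_{i0}$. Pair $v_j$ with $x_0$ if $M_{ij}=M_{i0}$, and with $y_0$ otherwise. All these pairs lie in $R$, so applying $p'$ shows that $p'(v_1,\dots,v_m)\in B$. It follows by induction on $h$ that $p^h$ takes a value in $B$ when all its arguments lie in $W$ and fewer than $2^h$ lie outside $B$. Indeed, at most one of the $m$ principal subtrees can contain $2^{h-1}$ or more of the exceptional arguments.

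For $K\subseteq\{1,\dots,r\}$, let $v_K$ be the value of $p^h$ with $k$-th argument $\bar x[k]$ for $k\in K$, and $\bar x$ for $k\notin K$. The $k$-th coordinate of $v_K$ is $x_k$ when $k\notin K$. When $k\in K$, it is an element which does not depend on $K$. We prove $(x_0,v_K)\in R$ by downward induction on $K$. If $K$ omits fewer than $l$ indices, this follows from the previous paragraph. Otherwise, choose distinct $k_1,\dots,k_l\notin K$ and put
\[
K_j=K\cup\{k_i\mid M_{ij}\neq M_{i0}\}\qquad(j\in J).
\]
Then $K_0=K$, and $K_j\supsetneq K$ for $j\geqslant1$. The elements $(x_0,v_{K_j})$ form an instance of row $i$ in coordinate $k_i$, and are constant in the other coordinates. So (\textbf{C}) completes the induction.

Taking $K=\varnothing$ gives $(x_0,\bar x)\in R$ at stage $S_h$, and hence at stage $S$.
\end{proof}

\section{When co-$N$ excludes $M$}

Write $\Omega_n=\{0,1\}^n$, with top vertex $\one=(1,\dots,1)$. For a matrix $N$ with $l$ rows, define $\nu:J\to\Omega_l$ by letting $\nu(j)_i=1$ exactly when $N_{ij}=N_{i0}$. Then $\nu(0)=\one$, and $N$ is proper if and only if $\nu(j)\neq\one$ for all $j\geqslant1$.

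We begin with majority categories, for which finite limits suffice. As in \cite{majority}, the argument obtains an internal operation from a jointly epimorphic family.

\begin{theorem}\label{thm-majority}
A finitely complete majority category which is a co-$N$-category for some proper matrix $N$ is a preorder.
\end{theorem}
\begin{proof}
Suppose that a subobject of a finite product contains three elements, and that in each coordinate two of them agree. By (\textbf{C}), it contains their coordinatewise majority.

Fix an object $A$ and put $I=\Omega_l\setminus\{\one\}$. For $U\subseteq I$, let $[x,y]_U$ be the element of $A^I$ which is $y$ on $U$ and $x$ elsewhere. Let $U_i=\{\omega\in I\mid\omega_i=0\}$, and define $e_i:A^2\to A^I$ by $(x,y)\mapsto[x,y]_{U_i}$.

Let $R\rightarrowtail A^I$ be a subobject through which every $e_i$ factors. For fixed $x,y$, the sets $U$ with $[x,y]_U\in R$ include $\varnothing$, $I$, the $U_i$ and their complements. They are closed under intersection and union, which are majorities with $\varnothing$ and with $I$. So $R$ contains all tuples with at most two distinct entries. A tuple having three distinct entries $x,y,z$ is the majority of the tuples obtained by replacing $x$ by $y$, $y$ by $z$, and $z$ by $x$, respectively. Each of these has fewer distinct entries, so by induction $R=A^I$. Since equalizers exist, the $e_i$ are jointly epimorphic.

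In row $i$ of $N$, interpret $N_{i0}$ as the first projection $A^2\to A$ and all other variables as the second. The $j$-th left column is realized by the projection $A^I\to A$ at $\nu(j)$. Hence there is $q:A^I\to A$ with $q[x,y]_{U_i}=x$ for all $i$ and all $x,y$. In particular $q[x,y]_I=q[y,y]_{U_1}=y$.

If $q[x,y]_U=q[x,y]_{U'}=x$, then the graph of $q$ contains $([x,y]_U,x)$, $([x,y]_{U'},x)$ and $([x,y]_I,y)$. Their majority shows that $q[x,y]_{U\cup U'}=x$. As the $U_i$ cover $I$, we conclude that $x=y$.
\end{proof}

\subsection{Cubes and forks}

In this subsection $\C$ is finitely complete, with binary coproducts and image factorizations. So finitely many morphisms into an object generate a subobject, namely the image of the morphism from their coproduct.

\begin{definition}
For $n\geqslant1$, let $Q_n(A)\rightarrowtail A^{\Omega_n}$ be generated by the $n$ morphisms
\[
A^2\to A^{\Omega_n},\qquad(x_0,x_1)\mapsto(x_{\omega_i})_{\omega\in\Omega_n}\qquad(1\leqslant i\leqslant n).
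\]
Its elements are called $n$-cubes. A pair $(a,b)$ of elements of $A$ is an $n$-fork if there are $n$-cubes $f_a,f_b$ which agree away from $\one$, with $f_a(\one)=a$ and $f_b(\one)=b$. The fork is trivial if $a=b$. We say that $\C$ has class at most $c$ if all its $(c+1)$-forks are trivial.
\end{definition}

Every pair is a $1$-fork, so the categories of class at most $0$ are the preorders. For Mal'tsev varieties, this is Opr\v sal's description \cite{oprsal} of supernilpotence in the sense of \cite{AM}.

For a matrix $N$, let $G_N(A)\rightarrowtail A^J$ be generated by the morphisms $A^{V_i}\to A^J$ which form the instances of the rows. We can reindex an $n$-cube $f$ in two ways.
\begin{itemize}
\item If each coordinate of $\lambda:\Omega_k\to\Omega_n$ depends on at most one coordinate of $\Omega_k$, then $f\lambda$ is a $k$-cube.
\item If each coordinate of $\lambda:J\to\Omega_n$ is a function of the entry $N_{ij}$ in a single row $i$, then $f\lambda\in G_N(A)$.
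\end{itemize}
In both cases it suffices to check the generators of $Q_n(A)$, for which the claim is clear. In particular, an $n$-fork is a $k$-fork for every $k\leqslant n$.

\begin{lemma}\label{lem-functional}
Let $\C$ be a co-$N$-category. Then two elements of $G_N(A)$ which agree at $1,\dots,m$ also agree at $0$. If $N$ is proper and has $l$ rows, then $\C$ has class at most $l-1$.
\end{lemma}
\begin{proof}
Let $E\rightarrowtail A^m$ be generated by the left parts of the instances of the rows. The morphisms $e_i:A^{V_i}\to E$ are jointly epimorphic, and the projections $E\to A$ realize the left columns of $N$. Hence there is $q:E\to A$ such that $qe_i$ is the projection at $N_{i0}$. The graph of $q$ contains the generators of $G_N(A)$, and so contains $G_N(A)$. For the second claim, reindex the two cubes of an $l$-fork along $\nu$.
\end{proof}

Now suppose that $\C$ is a $\Fan_r$-category, and let $s$ be the corresponding partial operation from Lemma~\ref{lem-operations}. Let $d(x,y,z)$ be the value of $s$, if defined, with $x$ in column $\{0\}$, with $y$ in the columns $\{0,k\}$, and with $z$ in the columns $\{k\}$, for $1\leqslant k\leqslant r$. Row $0$ gives $d(x,x,z)=z$. The operation $d$ will play the role of a difference term (see \cite{gumm}).

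Let $(a,b)$ be an $n$-fork, and let $f(\delta)$ be the common value of $f_a$ and $f_b$ at $\delta\neq\one$. For $0\leqslant i\leqslant r$, let $u^i$ be the tuple with $b$ in the columns $\{0,k\}$ and $\{k\}$ for $1\leqslant k\leqslant i$, and with $a$ in the other columns.

Write the vertices of $\Omega_{n+1}$ as $(\delta,\eta)$, with $\eta\in\{0,1\}$. For $1\leqslant i\leqslant r$ we define a tuple $c^i$ of $(n+1)$-cubes. In the columns $\{0,i\}$ and $\{i\}$, put the cube which is $a$ for $\eta=0$ and $b$ for $\eta=1$. In every other column put $(\delta,\eta)\mapsto f_a(\delta)$ or $(\delta,\eta)\mapsto f_b(\delta)$, according to the entry of $u^i$. Using row $i$, we have
\[
c^i(\one,0)=u^{i-1},\qquad c^i(\one,1)=u^i,\qquad s(c^i(\delta,\eta))=f(\delta)\ \text{ for }\delta\neq\one. \tag{$\dagger$}
\]

For $o:S\to A$, let $\Gamma_o$ be the set of all $\gamma:S\to A$ such that the tuple with $\gamma$ at $\one$ and $o$ elsewhere is an $n$-cube.

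\begin{lemma}\label{lem-group}
Let $\C$ be a fan category, and suppose that all $(n+1)$-forks in $A$ are trivial, where $n\geqslant1$.
\begin{itemize}
\item[(1)] If $(a,b)$ is an $n$-fork, then $a\in\Gamma_b$.
\item[(2)] Each $\Gamma_o$ is an abelian group with zero $o$, in which $d(a,b,z)=a-b+z$.
\item[(3)] There is a subobject $T\rightarrowtail A^4$, whose projection to the first three factors is a monomorphism, which contains $(a,b,z,a-b+z)$ for all $o$ and all $a,b,z\in\Gamma_o$.
\item[(4)] If $I$ is finite and $R\rightarrowtail A^I$ contains the constant tuple $o$, then $R\cap\Gamma_o^I$ is a subgroup of $\Gamma_o^I$.
\end{itemize}
\end{lemma}
\begin{proof}
By hypothesis, the projection of $Q_{n+1}(A)$ which omits the top vertex is a monomorphism. Lemma~\ref{lem-operations} therefore gives the following principle. If $s$ is defined on a tuple of $(n+1)$-cubes at all vertices other than the top, then it is defined at the top too, and its values form an $(n+1)$-cube.

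Let $(a,b)$ be an $n$-fork. Clearly $s(u^0)=a$. If $s(u^{i-1})=a$, then by $(\dagger)$ and the principle, $s(c^i)$ is an $(n+1)$-cube. Away from the top it agrees with $(\delta,\eta)\mapsto f_a(\delta)$, so $s(u^i)=a$. By induction, $d(a,b,b)=s(u^r)=a$.

Let $z$ be any element of $A$ at the same stage. Apply $d$ to the $(n+1)$-cubes $f_a(\delta)$, $f_b(\delta)$, and the cube which is $b$ for $\eta=0$ and $z$ for $\eta=1$. By the principle, $w=d(a,b,z)$ is defined, and we obtain the $(n+1)$-cube
\[
(\delta,0)\mapsto b,\quad(\delta,1)\mapsto z\quad(\delta\neq\one),\qquad(\one,0)\mapsto a,\quad(\one,1)\mapsto w. \tag{$\ddagger$}
\]
Its face $\eta=0$ proves (1). Let $T$ be the subobject of those $(a,b,z,w)$ for which $(\ddagger)$ is an $(n+1)$-cube. In $T$, the last coordinate is determined by the others.

Any two elements of $\Gamma_o$ form an $n$-fork, so $d$ is defined on $\Gamma_o^3$. It takes its values in $\Gamma_o$, because $Q_n(A)$ is closed under $d$. Thus $d$ is a Mal'tsev operation on $\Gamma_o$, with graph $T\cap\Gamma_o^4$. Since $T$ is closed under $d$, this operation commutes with itself. By the Eckmann--Hilton argument, such a Mal'tsev operation is $a-b+z$ for the abelian group structure $a+b=d(a,o,b)$. This proves (2) and (3). Finally, (4) holds because $R$ is closed under $d$.
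\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm-main}
Let $M$ and $N$ be proper matrices, and let $c\geqslant1$. The following are equivalent:
\begin{itemize}
\item[(1)] there is a field over which $M$ is linear and $N$ is $c$-linear;
\item[(2)] some variety is an $M$-category and a co-$N$-category, and has a nontrivial $c$-fork;
\item[(3)] some regular category with binary coproducts has these three properties;
\item[(4)] some fan category with binary coproducts and image factorizations has these three properties.
\end{itemize}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Let $F$ be such a field. Let $\V_c(F)$ be the variety of commutative associative non-unital $F$-algebras in which all products of $c+1$ elements vanish. A linear solution for $M$ is a term, so $\V_c(F)$ is an $M$-category.

In the free algebra on $x$, the product of the $c$ cubes $\omega\mapsto\omega_ix$ is $x^c$ at $\one$ and $0$ elsewhere. So $(x^c,0)$ is a nontrivial $c$-fork.

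Let $(e_i:X_i\to E)$ be jointly epimorphic, and let $B$ be the subalgebra generated by their images. The quotient map of $E$ by the ideal $B+EE$ vanishes on $B$, and so it is zero. Thus $E=B+EE$, and nilpotence gives $E=B$.

Suppose we are given $a_i:V_i\to\hom(X_i,A)$ for the rows of $N$, and homomorphisms $f_1,\dots,f_m:E\to A$ with $f_je_i=a_i(N_{ij})$. Put $f=\sum\alpha_jf_j$, where the $\alpha_j$ witness the $c$-linearity of $N$. For a product $w=e_{i_1}(z_1)\cdots e_{i_k}(z_k)$ with $k\leqslant c$, define
\[
\pi(j)=\prod_{t=1}^{k}a_{i_t}(N_{i_tj})(z_t)\qquad(j\in J).
\]
Then $\pi$ is a combination of monomials of degree $k$ with coefficients in $A$, and $\pi(j)=f_j(w)$ for $j\geqslant1$. Therefore $f(w)=\pi(0)$. This also holds for $k>c$, where both sides vanish. Such products span $E$, so $f$ is a homomorphism with $fe_i=a_i(N_{i0})$. Hence $\V_c(F)$ is a co-$N$-category.

(2)$\Rightarrow$(3) is clear, and (3)$\Rightarrow$(4) is Proposition~\ref{prop-fan}.

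(4)$\Rightarrow$(1). Let $A$ have a nontrivial $c$-fork. By Lemma~\ref{lem-functional}, there is a largest $n\geqslant c$ for which $A$ has a nontrivial $n$-fork. By Lemma~\ref{lem-group}, some $\Gamma_o$ is a nontrivial abelian group. Take $\gamma\in\Gamma_o$ and $F$ as in Lemma~\ref{lem-linear}.

Let $\varphi$ be a monomial of degree $n$ for $N$. Its $n$ factors define a map $\lambda:J\to\Omega_n$. Reindexing along $\lambda$ the cube with $\gamma$ at $\one$ and $o$ elsewhere, we obtain
\[
(\varphi(j)\gamma)_{j\in J}\in G_N(A).
\]
By Lemma~\ref{lem-group}(4), this holds for all integer combinations $\varphi$ of such monomials. Comparing with the constant tuple $o$ by Lemma~\ref{lem-functional}, we see that $\varphi(0)\gamma=0$ whenever $\varphi(j)\gamma=0$ for all $j\geqslant1$. So $N$ is $n$-linear over $F$, and hence $c$-linear.

Suppose that $M$, with $l$ rows, is not linear over $F$, and take $\varphi(j)=\sum_i\varphi_i(M_{ij})$ from Lemma~\ref{lem-linear}. Consider the tuples $(v,w_1,\dots,w_l)$ for which there are $t_0,\dots,t_l$ with
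\[
t_0=t_l=v,\qquad(w_i,v,t_{i-1},t_i)\in T\quad(1\leqslant i\leqslant l).
\]
The $t_i$ are uniquely determined, so this finite limit defines a subobject $R\rightarrowtail A^{l+1}$. For $w_i\in\Gamma_o$, we have $(o,w_1,\dots,w_l)\in R$ exactly when $\sum w_i=0$. Thus
\[
(o,\varphi_1(M_{1j})\gamma,\dots,\varphi_l(M_{lj})\gamma)
\]
lies in $R$ for $j\geqslant1$ but not for $j=0$. This contradicts (\textbf{C}).
\end{proof}

The case $c=1$ gives the next two corollaries.

\begin{corollary}\label{cor-preorder}
For proper matrices $M$ and $N$ the following are equivalent:
\begin{itemize}
\item[(1)] there is no field over which both $M$ and $N$ are linear;
\item[(2)] every regular $M$-category with binary coproducts which is a co-$N$-category is a preorder.
\end{itemize}
\end{corollary}

Condition (1) is symmetric in $M$ and $N$, so the same classification holds for coregular categories with binary products. For instance, co-$P_3$ excludes $P_2$ (Example~\ref{ex-parity}), although neither matrix excludes its own dual.

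\begin{corollary}\label{cor-nu}
Let $\C$ be a finitely complete $\NU_n$-category with binary coproducts and image factorizations. If $\C$ is a co-$N$-category for some proper $N$, then $\C$ is a preorder.
\end{corollary}

The categories which are not excluded are still quite special. The varietal counterpart of the next theorem belongs to the theory of supernilpotent algebras (see \cite{wires,moorhead}).

\begin{theorem}\label{thm-maltsev}
Let $M$ and $N$ be proper. A regular category with binary coproducts which is an $M$-category and a co-$N$-category is a Mal'tsev category of finite class.
\end{theorem}
\begin{proof}
The class is finite by Lemma~\ref{lem-functional}, and the category is a $\Fan_r$-category for some $r$ by Proposition~\ref{prop-fan}. For $R\rightarrowtail X\times A$, we prove the following at all stages, by downward induction on $n$: if $(x,a),(x,b),(y,b)\in R$ and $(a,b)$ is an $n$-fork, then $(y,a)\in R$. This is trivial for large $n$, and for $n=1$ it says that $R$ is difunctional.

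Let $s'$ and $\varepsilon$ be the total operation and the regular epimorphism which Lemma~\ref{lem-operations} gives for $\Fan_r$. Put $w_i=s'(u^i)$. Then $w_0=a\varepsilon$, and $(x\varepsilon,w_i)\in R$ for all $i$. Applying $s'$ with $(x,a)$ in column $\{0\}$, with $(x,b)$ in the columns $\{0,k\}$, and with $(y,b)$ in the columns $\{k\}$, we get $(y\varepsilon,w_r)\in R$.

By $(\dagger)$, the cube $s'(c^i)$ and its reindexing along $(\delta,\eta)\mapsto(\delta,0)$ show that $(w_{i-1},w_i)$ is an $(n+1)$-fork. The induction hypothesis now gives $(y\varepsilon,w_i)\in R$ successively for $i=r-1,\dots,0$. Hence $(y,a)\in R$.
\end{proof}

\subsection{Enrichment in commutative $M$-algebras}

An \emph{$M$-algebra} is a set with an operation $p$ satisfying $(*)$. It is \emph{commutative} if $p$ is a homomorphism. The question of \cite{closed2} concerns the following conditions:
\begin{itemize}
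\item[(a)] $\C$ is enriched in commutative $M$-algebras;
\item[(b)] $\C$ is an $M$-category and a co-$M$-category.
\end{itemize}
Condition (a) always implies (b): apply $p$ to the morphisms which realize the left columns.

\begin{theorem}\label{thm-enrichment}
For a proper matrix $M$ the following are equivalent:
\begin{itemize}
\item[(1)] {\rm(b)} implies {\rm(a)} for all regular categories with binary coproducts;
\item[(2)] {\rm(b)} implies {\rm(a)} for all varieties;
\item[(3)] $M$ is $2$-linear over no field.
\end{itemize}
In particular, {\rm(b)} does not imply {\rm(a)} for $M=\Cube_3$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is clear, and the last assertion follows from Example~\ref{ex-cube}.

(2)$\Rightarrow$(3). If $M$ is $2$-linear over $F$, then $\V_2(F)$ satisfies (b), by the proof of Theorem~\ref{thm-main}. Condition (a) would give each algebra $A$ a homomorphism $p:A^m\to A$ satisfying $(*)$. Let $\iota_j:A\to A^m$ be the $j$-th inclusion and let $x,y\in A$. As $M$ is proper, some row gives a tuple $w$ with $w_j=y$ and $p(w)=0$. Then
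\[
p(\iota_j(xy))=p(\iota_j(x))\,p(w)=0.
\]
Summing over $j$ gives $xy=p(xy,\dots,xy)=0$. This fails in the free algebra on one generator.

(3)$\Rightarrow$(1). Let $\C$ be regular with binary coproducts, and suppose it satisfies (b). By Theorem~\ref{thm-main}, it has class at most $1$. By Proposition~\ref{prop-fan}, Lemma~\ref{lem-group} applies to every object with $n=1$, and then $\Gamma_o=\hom(S,A)$. The operation $d$ is preserved by composition on both sides, by Lemma~\ref{lem-operations}(2) and Lemma~\ref{lem-group}(3).

Call a natural transformation $\lambda:A\times A\to A$ a \emph{scalar} if $\lambda(o,o)=o$. Since its components preserve $d$, a scalar acts additively on each $\Gamma_o$, by $\gamma\mapsto\lambda(o,\gamma)$. Under pointwise addition and composition, the scalars form a ring $\Lambda$ in which the integers are central.

It suffices to find $\alpha_j\in\Lambda$ with $\varphi(0)=\sum_j\varphi(j)\alpha_j$ for all monomials $\varphi$ of degree $1$. For then $p(u_1,\dots,u_m)=\sum_j\alpha_ju_j$, computed in $\Gamma_{u_1}$, satisfies $(*)$ and is preserved by composition on both sides. Being induced by a morphism $A^m\to A$, it commutes with itself.

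The Smith normal form converts this system into equations $e\beta=h$ in distinct unknowns $\beta$, with integers $e\geqslant0$ and $h$. Each comes from an integer combination $\varphi(j)=\sum_i\varphi_i(M_{ij})$ with $\varphi(0)=h$ and $\varphi(j)\in e\mathbb Z$ for $j\geqslant1$. For every $\gamma\in\Gamma_o$ we claim:
\begin{itemize}
\item[(i)] if $e\gamma=0$, then $h\gamma=0$;
\item[(ii)] after restriction along a regular epimorphism, $h\gamma=e\gamma'$ for some $\gamma'$.
\end{itemize}
As before, $(\varphi(j)\gamma)_j\in G_M(A)$, so (i) follows from Lemma~\ref{lem-functional}. For an integer $k$, let $E_k\rightarrowtail A^2$ be the image of $(o,\gamma)\mapsto(o,k\gamma)$. The subobject of those $(o,w_1,\dots,w_l)$ with $(o,\sum w_i)\in E_e$ contains $(o,(\varphi_i(M_{ij})\gamma)_i)$ for $j\geqslant1$. By (\textbf{C}) it does so for $j=0$, which is (ii).

If $e=0$, then $h=0$ in $\Lambda$ by (i). Otherwise let $g=\gcd(e,h)$ and $e=gk$. By B\'ezout's identity, (i) and (ii) hold with $g$ in place of $h$, and it is enough to show that $g\in e\Lambda$. Multiplication by $k$ on $E_g$ is a monomorphism by (i) and a regular epimorphism by (ii). It is thus a natural isomorphism. So for every $t\geqslant0$ there is a scalar $\theta_t$ with $g=k^t\theta_t$.

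For large $t$, the integer $\gcd(g,k^{t+1})$ divides $k^t$, so $k^t=ug+vk^{t+1}$ for some integers $u,v$. Put $\lambda=u\theta_{t+1}+v$. Then $k^t=k^{t+1}\lambda$ in $\Lambda$, and
\[
g=\theta_tk^t=\theta_tk^{t+1}\lambda=gk\lambda=e\lambda.\qedhere
\]
\end{proof}

\begin{remark}\label{rem-open}
It is natural to ask whether Corollary~\ref{cor-preorder} holds for all finitely complete categories with binary coproducts. The necessity of its condition (1) holds there, since our examples are varieties. We have proved sufficiency for the majority matrix (Theorem~\ref{thm-majority}), for fan categories with image factorizations (Theorem~\ref{thm-main}), and so for regular categories. We have neither a proof nor a counterexample in general. Matrices involving constants, which are also covered by the question in \cite{closed2}, are not treated here.
\end{remark}

\end{document}
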